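# Group classification of space-times by the symmetries of their Sachs equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ibragimov, Wessels and Ellis found the curvature profiles for which the Sachs equations along one light ray of an axisymmetric, non-rotating vacuum space-time have a non-trivial Lie symmetry. We determine the space-times in which such a symmetry occurs, without assuming any isometry. On a vacuum light cone with a smooth vertex the admissible data form a 27-parameter family, every member of which is realised. In the axisymmetric non-rotating case the four free functions of the earlier result reduce to six constants. Without field equations, a space-time with non-zero Weyl tensor has the symmetry along every ray if and only if it is locally conformal to a naturally reductive space or to a Kaluza–Klein quotient of flat five-dimensional space. The Einstein metrics among these are the Nariai and anti-Nariai metrics and one family of plane waves.

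PACS numbers: 04.20.Ex, 04.20.Jb, 04.30.-w, 02.20.Qs

**Key words:** Sachs equations, Lie symmetries, group classification, light-cone data, Penrose limits.

## 1. Introduction

The focusing of light by a gravitational field is described by the Sachs equations [1]. Along a null geodesic, or *ray*, with affine parameter $r$ and a parallel spinor dyad, they read
$$\rho'=\rho^2+\sigma\bar\sigma+\Phi_{00},\qquad \sigma'=(\rho+\bar\rho)\sigma+\Psi_0 .$$
The substitution $Z'=-\rho Z-\sigma\bar Z$ brings them to the linear form
$$Z''+\Phi_{00}Z+\Psi_0\bar Z=0,\qquad Z=q+iQ. \tag{1.1}$$

Ibragimov, Wessels and Ellis [2] studied the rays leaving the axis of an axisymmetric, non-rotating vacuum space-time, where $\Phi_{00}=0$ and $\Psi_0$ is real. They showed that (1.1) has a non-trivial Lie symmetry exactly when
$$\Psi_0=\frac{C}{(C_2r^2+C_1r+C_0)^2}. \tag{1.2}$$
They treated the coefficients as undetermined functions of the polar angle, and proposed that such data single out a special class of space-times. They did not identify that class.

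The problem on a single ray has since been solved in general. Boyko, Lokaziuk and Popovych [3] classified all linear systems of two second-order equations. Holland and Sparling [4] found the conformal symmetries of plane waves. By their result, the symmetry in question is present precisely when the Penrose limit along the ray is locally conformally homogeneous.

Less is known about how different rays constrain one another. Philip [5] showed that homogeneous geodesics have homogeneous Penrose limits, which gives a sufficient condition. The closest work to ours is that of Tod [6], who studied a different condition on all rays, the constancy of the phase of $\Psi_0$, and related it to Killing spinors. We know of no earlier determination of the space-times whose Sachs equations have Lie symmetries.

We solve this problem for the rays through one vacuum point (Theorem 1), for all rays of an arbitrary four-dimensional space-time (Theorem 2), and for all rays of an Einstein space-time (Theorem 3). Besides homogeneous spaces, the answer contains an inhomogeneous family. It is governed by the Kaluza–Klein equations that Grumiller and Jackiw [7] derived for another purpose (see also [8]).

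All metrics are smooth, and the conventions are those of [9], with signature $(+,-,-,-)$.

## 2. Symmetries and the classifying relations

**A single ray.** We first recall the known criterion [3, 4]. Write $\Phi=\Phi_{00}$, $\Psi=\Psi_0$ and $\mathbf q=(q,Q)$. Then (1.1) is $\mathbf q''+V\mathbf q=0$ with $V$ symmetric. Suppose that $\Psi\not\equiv0$. The determining equation for a generator $\tau\partial_r+\boldsymbol\eta\cdot\partial_{\mathbf q}$ is
$$\boldsymbol\eta''-\tau''\mathbf q'+2\tau'V\mathbf q+V\boldsymbol\eta+\tau V'\mathbf q=0,$$
where primes are total derivatives on solutions.

The terms cubic and quadratic in $\mathbf q'$ give $\tau=\mathbf b\cdot\mathbf q+c$ and $\boldsymbol\eta=(\mathbf b'\cdot\mathbf q)\mathbf q+A\mathbf q+\mathbf k$, with coefficients depending on $r$. The terms bilinear in $\mathbf q,\mathbf q'$ give
$$[(\mathbf b''+V\mathbf b)\cdot\mathbf q]\,\mathbf q'+2(\mathbf b''\cdot\mathbf q')\mathbf q+2(\mathbf b\cdot\mathbf q')V\mathbf q=0 .$$
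Taking the trace in $\mathbf q'$ gives $\mathbf b''+V\mathbf b=0$. It follows that $\mathbf b=0$ wherever $V$ is not scalar, and hence everywhere.

The remaining terms say that $\mathbf k$ solves the system, that $A=\frac12c'+K$ with $K$ a constant matrix, and that $\frac12c'''+2c'V+cV'=[K,V]$. The symmetric part of $K$ contributes a skew matrix to this equation and must therefore commute with $V$. Writing the skew part as multiplication by $i\kappa/2$, we obtain the *classifying relations*
$$c\Psi'+2c'\Psi=i\kappa\Psi,\qquad c'''+4\Phi c'+2\Phi'c=0,\qquad \kappa\in\mathbb R. \tag{2.1}$$

The trivial symmetries are those with $c=0$. We call a ray **symmetric** if (2.1) has a solution with $c\not\equiv0$. This is automatic when $\Psi\equiv0$.

On a symmetric ray $c^4|\Psi|^2$ is constant, and $c$ cannot vanish on an interval. Hence $\Psi$ vanishes either identically or nowhere. In the second case we may take $c=|\Psi|^{-1/2}$. Define real functions $a_0,\omega,\Pi$ by
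$$\Psi'=(a_0+i\omega)\Psi,\qquad \Pi=\Phi-\tfrac14a_0'+\tfrac1{16}a_0^2 .$$
Then $c'/c=-a_0/2$, $\kappa=c\omega$ and $2(c^2\Pi)'=c(c'''+4\Phi c'+2\Phi'c)$. So (2.1) is equivalent to
$$\omega'=\tfrac12a_0\omega,\qquad \Pi'=a_0\Pi . \tag{2.2}$$
When $\Phi=0$ the solutions of (2.1) are
$$\Psi=C\,c^{-2}\exp\Big(i\kappa\int\frac{dr}{c}\Big),\qquad c\ \text{real and at most quadratic}, \tag{2.3}$$
which is (1.2) if $\Psi$ is real.

**The rays through a point.** Consider the ray through $p$ with tangent $\ell=o\bar o$, and let $\sum\psi_nr^n$ be the Taylor series of $\Psi$ along it. Each $\psi_n$ is a polynomial of bidegree $(4+n,n)$ in $(o,\bar o)$. In particular $\psi_0=\Psi_{ABCD}(p)\,o^Ao^Bo^Co^D$.

**Lemma 1.** *Suppose that $\psi_0\not\equiv0$, and that the rays through $p$ are symmetric near $p$ for a non-empty open set of directions. Then $\psi_0$ divides every $\psi_n$.*

*Proof.* Put $G=\sum(\psi_n/\psi_0)r^n$. The formal series $c=(G\bar G)^{-1/4}$ satisfies the second equation (2.1) on an open set of directions. Its coefficients are rational, so it does so identically, with $o$ and $\bar o$ independent.

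Suppose that some $\psi_n/\psi_0$ has a pole along a linear factor $\xi(o)$ of $\psi_0$. The pole orders $e_n$ are at most 4, so $\lambda=\max_n e_n/n>0$ is attained. Fix a generic $\bar o$, and let $o=o_*+\varepsilon o_1$, where $o_*\ne0$ and $\xi(o_*)=0\ne\xi(o_1)$. Replace $r$ by $\varepsilon^\lambda r$ and let $\varepsilon\to0^+$.

Coefficient by coefficient, $G$ tends to a series $G_*$ with $G_*(0)=1$. This series is non-constant by the choice of $\lambda$, and it is a polynomial because $e_n\le4$. The coefficients of $\bar G$ and $\Phi$ have no pole at $o_*$. Thus $\bar G\to1$, and the rescaled potential $\varepsilon^{2\lambda}\Phi$ tends to zero.

Therefore $c_*=G_*^{-1/4}$ satisfies $c_*'''=0$. The identity $G_*c_*^4=1$ between polynomials forces $G_*$ to be constant, a contradiction. ∎

Now let the space-time be vacuum, and let every generator of the future cone of $p$ be symmetric. On generators with $\psi_0=0$ we have $\Psi\equiv0$. On the others (2.3) holds, and we normalise $c(0)=1$. By Lemma 1, the coefficients of $c=(G\bar G)^{-1/4}$ and the constant $\kappa=\operatorname{Im}(\psi_1/\psi_0)$ are real polynomials in $(o,\bar o)$. Their bidegrees give
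$$\Psi_0=\frac{\psi_0(o)}{c^2}\exp\Big(ik_a\ell^a\int_0^r\frac{dr}{c}\Big),\qquad c=1+r\,b_a\ell^a+r^2d_{ab}\ell^a\ell^b, \tag{2.4}$$
where $k,b,d$ are constant and $d$ is symmetric and trace-free. Conversely, (2.4) satisfies (2.1) on every generator.

It remains to realise these data. We use Chruściel's theorem [10, Theorem 1.2]. It states that, given a smooth metric near $p$ and an affine parameter $r$ on its cone, there is a smooth metric that is vacuum in $J^+(p)$ and has the same cone. For this metric $r$ is still affine, and the induced metric on the cone is changed only by a smooth factor $\Omega^2>0$.

On Minkowski space $(\mathbb R^4,\eta)$, the factor multiplying $\psi_0$ in (2.4) is the value at $X=r\ell$ of the smooth function
$$\mathcal G(X)=c(X)^{-2}\exp\Big(ik(X)\int_0^1\frac{dt}{c(tX)}\Big),\qquad c(X)=1+b(X)+d(X,X).$$
Let $W(X)$ be the Weyl tensor with spinor $\mathcal G(X)\Psi_{ABCD}$. Solve the Jacobi equation $\ddot Y+W(tX)(Y,X)X=0$ with $Y(0)=0$, and let $e(X)$ be the map $\dot Y(0)\mapsto Y(1)$. Both $e(X)$ and its adjoint fix $X$. Hence $\eta(e\,\cdot,e\,\cdot)$ is a smooth metric near the origin, with $X$ as normal coordinates.

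The metric that it induces on the cone is $\mathcal A^T\mathcal A$. Here $\mathcal A$ is the matrix solution of (1.1) with $\mathcal A(0)=0$, $\mathcal A'(0)=1$, $\Phi=0$ and $\Psi$ given by (2.4).

Apply Chruściel's theorem to this metric. The functions $(\det\mathcal A)^{1/2}$ and $\Omega(\det\mathcal A)^{1/2}$ both vanish at the vertex and solve the Raychaudhuri equation $\varphi''+|\sigma|^2\varphi=0$. So $\Omega$ is constant, and we scale it to 1. The product $\mathcal A^T\mathcal A$ and the symmetry of $\mathcal A^T\mathcal A'$ determine $\mathcal A$ up to a constant rotation. The vacuum metric therefore has the datum (2.4).

Finally, suppose that $p$ lies on the axis of an axisymmetric, non-rotating space-time, and use the dyad of [2]. Then $\Psi_0$ is real, so $k=0$. Rotational invariance makes $\psi_0$ a multiple of $\sin^2\theta$, and makes the coefficients of $c$ polynomials in $\cos\theta$. This proves the first result.

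**Theorem 1.** *All generators of the future light cone of a point in a smooth vacuum space-time are symmetric if and only if $\Psi_0$ has the form (2.4). Every choice of the $10+4+4+9=27$ real constants $\Psi_{ABCD},b_a,k_a,d_{ab}$ is realised near the vertex by a vacuum metric. For a vertex on the axis of an axisymmetric, non-rotating space-time, with $\ell$ of unit energy in the frame defining $\theta$,*
$$\Psi_0=\frac{C\sin^2\theta}{\big[1+(b_0+b_1\cos\theta)\,r+(d_0+d_1\cos\theta+d_2\cos^2\theta)\,r^2\big]^2}, \tag{2.5}$$
*where $C$, $b_i$ and $d_i$ are constants.*

## 3. Equivalence transformations

We now drop the field equations. Assume that the Weyl tensor is nowhere zero and that the hypothesis of Lemma 1 holds at every point.

We regard spinor components as functions of a normalised dyad $(o,\iota)$, with $\ell=o\bar o$, $m=o\bar\iota$ and $n=\iota\bar\iota$. The operator $D$, or a prime, differentiates along the ray with the dyad parallel. We also use $L=\iota^A\partial/\partial o^A$ and its conjugate $\bar L$.

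By Lemma 1, $D\Psi_0/\Psi_0$ is linear in $\ell$. Thus there are real 1-forms $a,v$ with $a_0=a(\ell)$ and $\omega=v(\ell)$. They are smooth, because multiplication by the non-zero polynomial $\Psi_0$ is injective. The relations (2.2) are now polynomial in the dyad, so for *all* dyads
$$D\Psi_0=(a_0+i\omega)\Psi_0,\qquad D\omega=\tfrac12a_0\omega,\qquad D\Pi=a_0\Pi. \tag{3.1}$$
Conversely, (3.1) makes every ray symmetric.

A rescaling $\tilde g=\Omega^2g$ acts on (1.1) as the equivalence transformation
$$d\tilde r=\Omega^2dr,\quad \tilde Z=\Omega Z,\quad \tilde\Psi=\Omega^{-4}\Psi,\quad \tilde\Phi=\Omega^{-4}\big(\Phi+\Omega(\Omega^{-1})''\big). \tag{3.2}$$
It therefore preserves symmetric rays, and
$$\tilde a=a-4\,d\log\Omega,\qquad \tilde v=v,\qquad \tilde\Pi=\Omega^{-4}\Pi .$$
The last rule follows from $\Pi=\Phi+|\Psi|^{1/4}(|\Psi|^{-1/4})''$. We shall show that one choice of $\Omega$ removes $a$ on all rays at once.

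**Transport equations.** Fix a short ray segment, and choose $\Omega$ so that the 1-form $a$ vanishes at its points. Along it $\omega$ and $\Phi=\Pi$ are constant, and $\Psi'=i\omega\Psi$. Put
$$x=\Psi_1,\qquad y=v(m),\qquad f=y',\qquad z=\Phi_{01}-if,\qquad \zeta=2z+\tfrac{3i}2f .$$
The Appendix shows that
$$dv(\ell,m)=2f,\qquad da(\ell,m)=-2if,\qquad \bar L\Pi=\zeta, \tag{3.3}$$
and that
$$\begin{aligned}
&\text{(a)}\quad (D-i\omega)^2x=\Psi\bar z-\Phi x,\\
&\text{(b)}\quad y''+\Phi y+\Psi\bar y=\omega(x+z),\\
&\text{(c)}\quad \zeta''+\Phi\zeta+\Psi\bar\zeta=2\Phi(x+z),\\
&\text{(d)}\quad 3z'-5x'+4i\omega x+i\Psi\bar y+2if'=0 .
\end{aligned}\tag{3.4}$$
Introduce $E=\Phi-\frac14\omega^2$ and
$$u=\Psi\bar y-\omega x,\quad s=x'-i\omega x-\tfrac i2u,\quad t=z'-\tfrac i2u,\quad P=\Psi\bar z-\Phi x-\tfrac14\omega u .$$
Equation (3.4b) then reads $f'=\omega z-\Phi y-u$, and we find
$$\begin{aligned}
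&\text{(a)}\quad u'=\tfrac i2\omega u+\Psi\bar f-\omega s,\\
&\text{(b)}\quad s'=\tfrac{3i}2\omega s+P-\tfrac i2\Psi\bar f,\\
&\text{(c)}\quad f''=\omega(s+t)-\Phi f-\Psi\bar f,\\
&\text{(d)}\quad t'=-P+i\Psi\bar f-\tfrac i4\omega(s+3t),\\
&\text{(e)}\quad 2if'=5s-3t,\\
&\text{(f)}\quad \Psi\bar u+Eu=\omega P-\Psi\bar f',\\
&\text{(g)}\quad P'=\tfrac i2\omega P+\Psi\big(\bar t+\tfrac i2\bar f'-\tfrac14\omega\bar f\big)-Es .
\end{aligned}\tag{3.5}$$
Here (a) follows from the definitions. Equations (b)–(e) come in turn from (3.4a), the derivative of (3.4b), (3.4c) and (3.4d). Equation (f) is $\Psi$ times the conjugate of (3.4b). Equation (g) is the derivative of the definition of $P$, simplified by (a) and (f).

Let $h=s+t$, so that $8s=3h+2if'$ and $8t=5h-2if'$. Differentiating (3.5e) gives
$$16P=7i\Psi\bar f-4i\Phi f-5i\omega h+3\omega f'. \tag{3.6}$$
We now obtain a closed system for $f$ and $h$. Its three equations are (3.5c), the sum of (3.5b) and (3.5d), and the result of inserting (3.6) into (3.5g):
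$$\begin{gathered}
f''+\Phi f+\Psi\bar f=\omega h,\qquad 2h'+\omega f'=i\Psi\bar f,\\
5\Psi(2\bar h+i\bar f')+(\omega^2-6\Phi)h+5\omega\Phi f=0 .
\end{gathered}\tag{3.7}$$

**Lemma 2.** *The forms $a$ and $v$ are closed.*

*Proof.* By (3.3) it suffices to treat $v$. If $dv\not\equiv0$, there is an open set on which $v$ and $dv$ are both non-zero. Call a dyad *admissible* if $\omega$, $\Psi_0$ and $dv(\ell,m)$ are non-zero. Admissible dyads are dense at each point of this set.

*Step 1: an algebraic alternative.* Take the ray of an admissible dyad. Our equations are homogeneous under real rescalings of $r$, and we may change the phase of the dyad. So we can assume that $\omega=2$ and $\Psi=\psi e^{2ir}$ with $\psi>0$.

Adjoin the conjugates of (3.7), and treat $\bar f,\bar h$ as independent unknowns. In the variables $e^{-ir}(f,h)$ and $e^{ir}(\bar f,\bar h)$ the coefficients are constant. The solution space is finite-dimensional and non-zero, so it contains a non-zero solution
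$$(f,h)=(f_0,h_0)e^{i(1+\nu)r},\qquad (\bar f,\bar h)=(f_1,h_1)e^{-i(1-\nu)r},\qquad \nu\in\mathbb C .$$
The amplitudes satisfy
$$\begin{gathered}
(\Phi+1-\nu^2)f_0=-2\nu h_0,\qquad \psi f_1=2(1+\nu)(h_0+f_0),\\
5\psi\big(2h_1+(1-\nu)f_1\big)+(4-6\Phi)h_0+10\Phi f_0=0,
\end{gathered}\tag{3.8}$$
together with the equations obtained by $0\leftrightarrow1$, $\nu\to-\nu$. They show that $f_0$ and $f_1$ are not both zero.

If $\nu=0$, then $\Phi=-1$, and the last equation and its partner become $(\psi^2-4)f_0=(\psi^2-4)f_1=0$. Hence $\psi^2=4$.

If $\nu\ne0$, write $\Phi=\nu^2+2\nu j-1$. Then $h_0=-jf_0$, $h_1=jf_1$, and
$$\psi f_1=2(1+\nu)(1-j)f_0,\qquad \psi f_0=2(1-\nu)(1+j)f_1 .$$
Thus $f_0f_1\neq0$ and $\psi^2=4(1-\nu^2)(1-j^2)$. The last equation (3.8) and its partner factorise as
$$j(2\nu-j)(5\pm2\nu)=0 .$$
So $j=0$ or $j=2\nu$.

In terms of the conformal invariants $I=\Pi/\omega^2$ and $J=|\Psi_0|^2/\omega^4$, the possibilities are
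$$\begin{aligned}
\nu=0:&\quad I=-\tfrac14,\quad J=-I;\\
j=0:&\quad J=-I;\\
j=2\nu:&\quad 25J=(1-I)(1-16I).
\end{aligned}$$
At each point, therefore, one of the polynomial identities
$$\text{(A)}\ \ |\Psi_0|^2=-\omega^2\Pi,\qquad\quad \text{(B)}\ \ 25|\Psi_0|^2=(\omega^2-\Pi)(\omega^2-16\Pi)$$
holds for all dyads. Each defines a closed set of points, so one of them holds on a smaller open set. We restrict to that set.

*Step 2: $I$ and $J$ do not depend on the direction.* Along the ray, (3.3) and (3.4b) give
$$\omega^3\bar LI=2u+2f'+\tfrac{3i}2\omega f,\qquad \omega^5\bar LJ=-4\Psi\bar u. \tag{3.9}$$

Suppose that (A) holds. With $\omega=2$, (3.9) gives $\Psi\bar u=2u+2f'+3if$. By (3.5a),
$$U:=(D-i)u=\Psi\bar f-\tfrac34h-\tfrac i2f' .$$
Applying $D-i$ therefore gives a further equation for $f$ and $h$ alone:
$$\Psi\bar U=2U+(D-i)(2f'+3if).$$
Add it and its conjugate to (3.7), and choose an exponential solution of the enlarged system.

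If $\nu\ne0$ and $j=0$, the amplitudes of $U$ and $\bar U$ are $\frac52(1+\nu)f_0$ and $\frac52(1-\nu)f_1$. The new equation becomes $5-5\nu^2=5-2\nu^2$, which is impossible. So either $\nu=0$, or (B) holds on this ray as well as (A). In the second case $(4I+1)^2=0$. Thus $I=-\frac14$ and $J=\frac14$ for every admissible dyad.

Suppose instead that (B) holds. Its left side is a polynomial in $o$ times a polynomial in $\bar o$. By unique factorisation and reality, the two factors on the right are $\pm\chi_1\bar\chi_1$ and $\pm\chi_2\bar\chi_2$, with $\chi_1,\chi_2$ quadratic in $o$. So
$$15\omega^2=16(\omega^2-\Pi)-(\omega^2-16\Pi)$$
has rank at most 2 as a Hermitian form on symmetric two-index spinors. But $\omega^2$ has rank 3 if $v$ is non-null, and rank 1 if $v$ is null. The rank is therefore 1, which forces $\chi_1\propto\chi_2$. Again $I$ and $J$ do not depend on the direction.

*Step 3.* Now (3.9) gives $u=0$ and $f'=-\frac{3i}2f$. So $f$ is proportional to $e^{-3ir/2}$, and $\Psi\bar f$ to $e^{7ir/2}$. Substitute $h$ from the first equation (3.7) into the second. The terms in $e^{7ir/2}$ give $\frac72\Psi\bar f=\Psi\bar f$. Hence $f=0$, contrary to admissibility. ∎

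We can therefore rescale the metric locally so that $a=0$. Then $D\omega=0$ and $dv=0$, so $\nabla v=\lambda g$ for some function $\lambda$. The vector $v^\sharp$ is thus a conformal Killing field, and its flow preserves the conformally invariant form $v$. Hence
$$0=\mathcal L_{v^\sharp}v=d\,g(v,v)=2\lambda v .$$
It follows that $\lambda=0$ wherever $v\neq0$. This also holds in the interior of the zero set of $v$, and so everywhere. Thus **$v$ is parallel**.

## 4. Classification

We work on a small connected neighbourhood with $a=0$. Equations (3.5) and (3.6) now hold along every ray, with $f=0$. They give
$$\omega s=0,\qquad P=0,\qquad s'=0,\qquad u'=\tfrac i2\omega u,\qquad 5\Psi\bar s=3Es. \tag{4.1}$$
Since $P=\frac12\Psi_0LE-\frac14E\,L\Psi_0$, the real function $E/|\Psi_0|$ is annihilated by $L$ and $\bar L$. It is therefore a function of position only. It is also constant along rays, so
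$$E=\mu|\Psi_0|,\qquad \mu=\text{const}. \tag{4.2}$$

**The case $s\equiv0$.** A metric is locally *naturally reductive* if it has a metric connection with totally skew torsion for which the torsion and the Riemann tensor are parallel. Such a metric is locally homogeneous [11]. The four-dimensional Lorentzian examples are classified in [12, 13]. They include the symmetric spaces and the Gödel universe.

Let $T$ be the 3-form dual to $v$, regarded as a vector-valued 2-form. Choose its sign so that $T(\ell,m)=i(\omega m-y\ell)$, and put $\nabla^\flat=\nabla+\frac12T$. A $\nabla^\flat$-parallel dyad along a ray obeys
$$\nabla_\ell o=-\tfrac i4\omega o,\qquad \nabla_\ell\iota=\tfrac i4\omega\iota-\tfrac i2\bar y\,o .$$
Therefore
$$D^\flat\Psi_0=D\Psi_0-i\omega\Psi_0=0,\qquad D^\flat\Psi_1=x'-\tfrac i2\omega x-\tfrac i2\Psi\bar y=s=0 .$$
Apply $L$, $\bar L$ and $\bar LL$ to the first identity and use the second. This shows that the derivatives of $\Psi_0$ along $\bar m$, $m$ and $n$ also vanish. So the Weyl tensor is $\nabla^\flat$-parallel.

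Since $T(\cdot,v^\sharp)=0$, both $v$ and $T$ are $\nabla^\flat$-parallel. By (4.2), so is the trace-free Ricci tensor. The two connections give the same divergence on symmetric tensors, so the contracted Bianchi identity makes the scalar curvature constant. The metric is thus naturally reductive.

Conversely, in a naturally reductive space let $v$ be dual to the torsion. Then $\nabla v=0$, $D\Psi_0=i\omega\Psi_0$ and $D\Phi_{00}=0$. This is (3.1) with $a=0$.

**The case $s\not\equiv0$.** By (4.1), the parallel form $v$ vanishes and $\mu=\frac53\epsilon$ with $\epsilon=\pm1$. Squaring (4.2) shows that each linear factor of $\Psi_0$ has even multiplicity. Hence there is locally a smooth real 2-form $F$ such that $\phi=F(\ell,m)$ satisfies
$$\Psi_0=3\epsilon\phi^2,\qquad \Phi_{00}=5\epsilon\phi\bar\phi,\qquad D\phi=0. \tag{4.3}$$
The equation $D\phi=0$ says that
$$\nabla_cF_{ab}=g_{ca}\xi_b-g_{cb}\xi_a+\nabla_{[c}F_{ab]}$$
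for some $\xi$.

We have $s=\frac32\epsilon\phi\,DL\phi$ and $L\phi=F(\ell,n)+F(\bar m,m)$. The last equation (4.1) therefore says that $DL\phi$ is real, that is, $(\nabla_\ell F)(\bar m,m)=0$. As this holds for all dyads, $dF=0$.

Write $2F=dA$ and form the five-dimensional metric
$$\hat g=g-\epsilon(dw+A)^2 .$$
Take the sign of the curvature so that $R(Y,\ell,Y,\ell)=-g(Y'',Y)$ for Jacobi fields $Y$. In a horizontal frame completed by $\partial_w$, the Kaluza–Klein formulae [7] are
$$\begin{gathered}
\hat R_{abcd}=R_{abcd}+\epsilon(2F_{ab}F_{cd}+F_{ac}F_{bd}-F_{ad}F_{bc}),\\
\hat R_{a5b5}=F_{ac}F_b{}^c,\qquad \hat R_{abc5}=\pm\nabla_cF_{ab}.
\end{gathered}$$

The metric $\hat g$ is conformally flat exactly when $\hat R$ is the Kulkarni–Nomizu product of $\hat g$ with a symmetric tensor $S$. The components $a5b5$ require $S_{ab}=-\epsilon F_{ac}F_b{}^c$ modulo $g_{ab}$. The components $abc5$ require $\nabla_cF_{ab}=g_{ca}\xi_b-g_{cb}\xi_a$.

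The null Jacobi forms determine a curvature tensor up to a term of constant curvature, which the free trace of $S_{ab}$ absorbs. So the components $abcd$ require exactly that
$$R(Y,\ell,Y,\ell)=-3\epsilon F(\ell,Y)^2+2\epsilon|\phi|^2g(Y,Y)\qquad\text{for }Y=\bar Zm+Z\bar m .$$
By (1.1) the left side is $-2\Phi|Z|^2-2\operatorname{Re}(\Psi\bar Z^2)$. The right side is $-10\epsilon|\phi|^2|Z|^2-6\epsilon\operatorname{Re}(\phi^2\bar Z^2)$. Thus, for closed $F$, **conformal flatness of $\hat g$ is equivalent to (4.3)**.

It follows that locally $\hat g=\eta/|\eta(K,K)|$, where $\eta$ is flat and $K=\partial_w$ is a non-null conformal Killing field of $\eta$. Conversely, any such $K$ is a unit Killing field of $\eta/|\eta(K,K)|$. That metric then has the Kaluza–Klein form, its quotient satisfies (4.3), and (3.1) holds with $a=v=0$. This completes the proof of our main theorem.

**Theorem 2.** *For a smooth four-dimensional space-time with nowhere vanishing Weyl tensor, the following are equivalent.*

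1. *At each point, the rays in some non-empty open set of directions are symmetric near that point.*
2. *Every ray is symmetric.*
3. *Each point has a neighbourhood conformal to either*
   - *(i) a naturally reductive space, or*
   - *(ii) the Lorentzian quotient of a region of flat five-dimensional space $(\mathbb R^5,\eta)$ by a non-null conformal Killing field $K$, with the metric induced by $\eta/|\eta(K,K)|$ on $K^\perp$.*

**Example.** Family (ii) is not contained in (i). Consider
$$ds^2=N\,dt^2-\frac{dR^2}{N}-R^2(d\theta^2+\sin^2\theta\,d\varphi^2),\qquad N=1+k_1R^2+k_2R^4,\quad k_2\neq0,$$
whose three-dimensional analogue appears in [7].

On an equatorial ray with energy $\mathcal E$ and angular momentum $\mathcal L$ we have $R'^2=\mathcal E^2-\mathcal L^2N/R^2$ and $\varphi'=\mathcal L/R^2$. The Killing fields give the Jacobi fields $q=RR'$, in the orbital plane, and $Q=R\sin\varphi$, normal to it. Differentiating twice gives
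$$q''+4k_2\mathcal L^2q=0,\qquad Q''+k_2\mathcal L^2Q=0 .$$
So every ray is symmetric, with $a=v=0$ and $\Phi/\Psi=5/3$, in agreement with (4.3).

Because $a=0$, every local conformal map is a homothety. Since $\Psi_2\propto R^2$, such a map preserves the non-constant function $|\nabla\log\Psi_2|^2/\Psi_2\propto N/R^4$. The metric is therefore not locally conformally homogeneous.

**Einstein metrics.** Keep $g$ in the gauge $a=0$, and suppose that $\Omega^{-2}g$ is Einstein. By (3.2), $D^2\Omega+\Phi_{00}\Omega=0$. Applying $L$ gives $D\bar\delta\Omega=-\bar z\Omega$, where $\bar\delta$ is the derivative along $\bar m$.

The Bianchi identity of the Einstein metric is $\nabla^{AA'}(\Omega^{-1}\Psi_{ABCD})=0$. By (A.4) we have $\bar\delta\Psi_0-D\Psi_1=-5s-\frac{3i}2u$, so the identity reads
$$-\big(5s+\tfrac{3i}2u\big)\Omega=\Psi\,\bar\delta\Omega-x\,\Omega'. \tag{4.4}$$
Apply $D-i\omega$ and use (4.1). The result is
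$$(4s+iu)\,\Omega'+\tfrac12\omega u\,\Omega=0 .$$

If $v\ne0$, then $s=0$, and the reality of $\Omega$ forces $u=0$. If $v=0$, then $u=0$ and $s\Omega'=0$. Near a point where $s\not\equiv0$, the factor $\Omega$ would then be constant and $\Phi_{00}$ zero, contradicting $|\mu|=5/3$. Hence $s=u=0$ in both cases, and (4.4) becomes
$$\Psi_{ABCD}\nabla^{AA'}\Omega=0. \tag{4.5}$$

If $v=0$, then $g$ is locally symmetric. As it is not conformally flat, it is a product of two surfaces of constant curvature or a plane wave [14, §35.2]. A product has Petrov type D, so (4.5) makes $\Omega$ constant. The Einstein products are $dS_2\times S^2$ and $AdS_2\times H^2$ with equal radii.

If $v\neq0$, then $u=0$ and (3.9) show that $J$ does not depend on the direction. The identity $|\Psi_0|^2=J\omega^4$ makes $v$ null and a fourfold principal null direction, and (4.2) gives $\Phi_{00}\propto\omega^2$. The Ricci tensor annihilates the parallel vector $v^\sharp$, so the scalar curvature vanishes. Thus $g$ is a pp-wave.

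For $X\perp v^\sharp$, the map $T(X,\cdot)$ generates a null rotation about $v^\sharp$, which preserves this curvature tensor. The curvature is $\nabla^\flat$-parallel, so it is also $\nabla$-parallel along $X$. This characterises plane waves among pp-waves [15].

For a plane wave, (4.5) says that $\Omega$ is constant on wave fronts. So $\Omega^{-2}g$ is again a plane wave, as Rosen coordinates show, and being Einstein it is vacuum. Its profile is the function $\Psi_0$ on the rays that cross the wave fronts, while $\Psi_0=0$ on the other rays. The profile must therefore be (2.3), and this is also sufficient. We have proved:

**Theorem 3.** *A four-dimensional Einstein space-time with nowhere vanishing Weyl tensor satisfies the conditions of Theorem 2 if and only if it is locally the Nariai metric, the anti-Nariai metric, or a vacuum plane wave*
$$ds^2=2\,dr\,dw+\operatorname{Re}\big(\Psi(r)\bar Z^2\big)dr^2-dZ\,d\bar Z$$
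*with $\Psi$ of the form (2.3). For zero cosmological constant only the plane waves occur.*

## 5. Discussion and Conclusions

On one ray, the symmetry of the Sachs equations restricts a function of one variable. On a smooth vacuum cone it leaves only finitely many constants. On all rays it determines the local conformal geometry.

These results bear on the question that closes [2], namely whether all axisymmetric non-rotating vacuum data must have the form (1.2). They need not. A non-zero datum (2.4) cannot decay faster than $r^{-4}$, whereas $|\Psi_0|$ decays as $r^{-5}$ on the escaping non-radial rays from any exterior point of the Schwarzschild metric. More generally, a symmetric vacuum ray that reaches infinity with the usual peeling has $\Psi_0\equiv0$. By Theorem 3, no vacuum space-time other than a flat one or a plane wave has the symmetry on all its rays.

In the language of [4], Theorem 2 classifies the four-dimensional space-times, away from zeros of the Weyl tensor, all of whose Penrose limits are locally conformally homogeneous. The case $a=v=0$ of the proof gives a further statement. If all Penrose limits of $g$ are locally symmetric, then $g$ itself is locally symmetric or belongs to family (ii). The example shows that such a space-time need not be homogeneous.

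One intermediate problem is not settled here. Suppose that the symmetry is imposed only on the cones issuing from a timelike curve on the axis. Theorem 1 reduces the data to six functions of retarded time. We have not determined whether the vacuum evolution can preserve (2.5) with $C\ne0$.

## Appendix: Derivation of the transport equations

Let $D,\delta,\bar\delta$ differentiate along $\ell,m,\bar m$ with the dyad parallel. The Newman–Penrose equations then hold with the spin coefficients omitted. We have $[\bar L,D]=\delta$ and $[L,D]=\bar\delta$, and
$$L\Psi_0=4\Psi_1,\qquad \bar L\Psi_0=0,\qquad \bar L\Phi_{00}=2\Phi_{01},\qquad \bar L\omega=y .$$

For a field $H$ of bidegree $(p_1,p_2)$ in $(o,\bar o)$, the Ricci identities give
$$\begin{aligned}
{}[D,\delta]H&=\Psi_0LH+\Phi_{00}\bar LH-(p_1\Psi_1+p_2\Phi_{01})H,\\
[D,\bar\delta]H&=\bar\Psi_0\bar LH+\Phi_{00}LH-(p_2\bar\Psi_1+p_1\Phi_{10})H .
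\end{aligned}\tag{A.1}$$
Suppose that $DH=B(\ell)H$ for a complex 1-form $B$. Applying $\bar L$ or $L$ gives
$$(D-B(\ell))\bar LH=-(\delta-B(m))H,\qquad (D-B(\ell))LH=-(\bar\delta-B(\bar m))H. \tag{A.2}$$
A second application of $D-B(\ell)$ gives
$$\begin{aligned}
(D-B(\ell))^2\bar LH&=-[D,\delta]H+dB(\ell,m)H,\\
(D-B(\ell))^2LH&=-[D,\bar\delta]H+dB(\ell,\bar m)H .
\end{aligned}\tag{A.3}$$
By (3.1), the pair $(H,B)$ can be $(\Psi_0,a+iv)$, $(\omega,\frac12a)$ or $(\Pi,a)$.

For $H=\Psi_0$, both $\bar LH$ and $[D,\delta]H$ vanish. Hence $da(\ell,m)=-i\,dv(\ell,m)$. This is the integrability argument used for real $B$ in [6].

Now restrict to the segment on which $a=0$. For $H=\omega$, (A.2) gives $\delta\omega=-y'$, so $dv(\ell,m)=2f$. It follows that
$$da(\ell,m)=-2if,\qquad \delta a_0=2if,\qquad d(a+iv)(\ell,\bar m)=4i\bar f .$$
The definition of $\Pi$ gives $\bar L\Pi=2\Phi_{01}-\frac14\delta a_0=\zeta$. This proves (3.3).

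The second equation (A.3) for $\Psi_0$, and the first for $\omega$ and for $\Pi$, now read
$$\begin{aligned}
4(D-i\omega)^2x&=-4\Phi x+4\Psi\Phi_{10}+4i\Psi\bar f,\\
y''&=-\Psi\bar y-\Phi y+\omega(x+\Phi_{01})-i\omega f,\\
\zeta''&=-\Psi\bar\zeta-\Phi\zeta+2\Phi(x+\Phi_{01})-2i\Phi f .
\end{aligned}$$
These are (3.4a–c).

Finally, (A.1) gives $[D,\delta]a_0=0$ on the segment. So (A.2) yields
$$\bar\delta\Psi_0=-4(x'-i\omega x)+i\Psi\bar y,\qquad \delta\Phi_{00}=\delta\Pi+\tfrac14D\delta a_0=-\zeta'+\tfrac i2f'. \tag{A.4}$$
Substitution into the Bianchi identity
$$\bar\delta\Psi_0-D\Psi_1+D\Phi_{01}-\delta\Phi_{00}=0$$
gives (3.4d).

## References

[1] R. K. Sachs, Proc. R. Soc. Lond. A **264** (1961) 309.

[2] N. H. Ibragimov, E. J. H. Wessels and G. F. R. Ellis, Group classification of the Sachs equations for a radiating axisymmetric, non-rotating, vacuum space-time, arXiv preprint (2006).

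[3] V. M. Boyko, O. V. Lokaziuk and R. O. Popovych, Admissible transformations and Lie symmetries of linear systems of second-order ordinary differential equations, arXiv:2105.05139.

[4] J. Holland and G. Sparling, Sachs equations and plane waves II: Isometries and conformal isometries, arXiv:2405.12748.

[5] S. Philip, Penrose limits of homogeneous spaces, arXiv:math/0405506.

[6] P. Tod, Spacetimes with all Penrose limits diagonalisable, arXiv:1909.07756.

[7] D. Grumiller and R. Jackiw, Kaluza–Klein reduction of conformally flat spaces, arXiv:math-ph/0609025.

[8] P. Maraner and J. K. Pachos, Conformally flat Kaluza–Klein spaces, pseudo-/para-complex space forms and generalized gravitational kinks, arXiv:0901.2648.

[9] R. Penrose and W. Rindler, *Spinors and Space-Time*, vols. 1 and 2, Cambridge University Press (1984, 1986).

[10] P. T. Chruściel, The existence theorem for the general relativistic Cauchy problem on the light-cone, arXiv:1209.1971.

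[11] P. M. Gadea and J. A. Oubiña, Reductive homogeneous pseudo-Riemannian manifolds, Monatsh. Math. **124** (1997) 17.

[12] W. Batat, M. Castrillón López and E. Rosado María, Four-dimensional naturally reductive pseudo-Riemannian spaces, arXiv:1407.3106.

[13] I. Ernst and A. S. Galaev, On Lorentzian connections with parallel skew torsion, arXiv:2202.05616.

[14] H. Stephani, D. Kramer, M. MacCallum, C. Hoenselaers and E. Herlt, *Exact Solutions of Einstein's Field Equations*, 2nd ed., Cambridge University Press (2003).

[15] W. Globke and T. Leistner, Locally homogeneous pp-waves, arXiv:1410.3572.
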